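\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\gorder}{\leq_{\mathsf{gr}}}
\newcommand{\comporder}{\leq_{\mathsf{comp}}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cut}{\mathbf{Cut}}
\newcommand{\graft}{\mathbf{Graft}}
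\newcommand{\glue}{\mathbf{Glue}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Dyck}{\mathcal{D}}
\newcommand{\Con}{\mathcal{K}}

\title{Consecutive Codes, Greedy Tamari Intervals and Planar Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a consecutive code to every lattice path above a fixed path $\nu$, and show that the greedy $\nu$-Tamari order is the componentwise order on these codes. This leads to a recursive decomposition of greedy intervals, and to a bijection between greedy $m$-Tamari intervals and rooted planar $(m+1)$-constellations that turns the ascents of the upper path into white faces. We thereby prove for all $m$ a conjecture of (Bousquet-M\'elou and Chapoton, 2024), which was known for $m=1$ (Biane and Fang, 2026). We also enumerate greedy intervals when $\nu$ is allowed to vary.
\end{abstract}

\maketitle

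\section{Introduction}
\label{sec:introduction}

A \defn{consecutive code} records, for each entry of a sequence, for how long the entries after it stay on one side of it. Bj\"orner and Wachs used such a code for permutations, and identified its componentwise order with the Tamari lattice~\cite[Section~9]{bw}. Fang, M\"uhle and Novelli extended it to parabolic quotients of the symmetric group~\cite{fmn}. There the positions are grouped into regions, and every entry of a region \emph{sees} a run of entries that starts in the next region. Comparing these runs realizes the parabolic Tamari lattice, and replaces a lattice-theoretic argument by an explicit bijection. We apply the same idea to a relative of the Tamari lattice that is in general not a lattice.

For a path $\nu$ made of north steps $N$ and east steps $E$, the \defn{$\nu$-Tamari lattice} orders the paths weakly above $\nu$ by letting an east step jump over the shortest excursion that follows it~\cite{pv}. Dermenjian introduced the \defn{greedy $\nu$-Tamari poset}, in which the east step jumps over the longest such excursion~\cite{dermenjian}. For $\nu=(NE^{m})^{n}$ one speaks of the $m$-Tamari lattice and the \defn{greedy $m$-Tamari poset} of size $n$.

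In Definition~\ref{def:code} we give each north step of a path a region of consecutive counts. Write $\gorder$ for the greedy order and $\comporder$ for the componentwise order.

\begin{theorem}\label{thm:codes}
Let $\nu$ be a northeast path. Two $\nu$-paths $a,b$ satisfy $a\gorder b$ if and only if $\code_{\nu}(a)\comporder\code_{\nu}(b)$.
\end{theorem}

Our interest in this criterion comes from the enumeration of intervals. Chapoton found that Tamari intervals are as numerous as planar triangulations~\cite{chapoton}, and Bernardi and Bonichon explained this bijectively~\cite{bb}. Intervals of $m$-Tamari lattices were counted in~\cite{bfp}; see~\cite{blm} for recent bijective work on them. Bousquet-M\'elou and Chapoton then showed, by solving a functional equation, that the greedy $m$-Tamari poset of size $n$ has
\begin{equation}\label{eq:total}
 \frac{(m+2)(m+1)^{n-1}}{(mn+1)(mn+2)}\binom{(m+1)n}{n}
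\end{equation}
intervals~\cite{bmc}. This is also the number of rooted planar \defn{$(m+1)$-constellations} with $n$ polygons~\cite{bms}, a family of maps that encodes factorizations of permutations. They conjectured that the coincidence goes much further: the lengths of the ascents of the upper path should be distributed like the degrees of the white faces~\cite[Conjecture~6.1]{bmc}.

Biane and Fang recently proved this conjecture for $m=1$, by finding a decomposition of greedy intervals that mirrors Tutte's decomposition of bipartite maps~\cite{bf}. To our knowledge, for $m\geq 2$ the conjecture has remained open, and no bijective explanation of \eqref{eq:total} was known. Our main result provides both.

\begin{theorem}\label{thm:bijection}
For all $m,n\geq 1$ there is an explicit bijection $\Phi$ from the intervals $[a,b]$ of the greedy $m$-Tamari poset of size $n$ to the rooted planar $(m+1)$-constellations with $n$ polygons, with the following properties.
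\begin{enumerate}[\rm (i)]
\item If the first ascent of $b$ has length $\ell$, then the root face of $\Phi([a,b])$ has degree $(m+1)\ell$.
\item For every $k$, the number of other ascents of $b$ of length $k$ is the number of other white faces of $\Phi([a,b])$ of degree $(m+1)k$.
\end{enumerate}
\end{theorem}

A product formula for greedy intervals with prescribed ascents follows; see Corollary~\ref{cor:formula}. The strategy of matching two recursive decompositions is that of~\cite{bf}, and the decomposition on the side of constellations is known. What we add is the decomposition on the side of intervals. We have not compared $\Phi$ with the bijection of~\cite{bf} for $m=1$, and we make no claim about the finer conjecture proposed there.

Our decomposition works for every $\nu$. When $\nu$ varies, it accounts for the vertices of constellations as well. Let $e_{k}$ be the elementary symmetric polynomial of degree $k$, with $e_{k}=0$ for $k<0$.

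\begin{theorem}\label{thm:all_nu}
Let $m,n\geq 1$. Give each interval of the greedy poset of $\nu=NE^{\nu_{1}}\cdots NE^{\nu_{n}}$ the weight $\prod_{i=1}^{n}e_{m-\nu_{i}}(u_{1}-1,\ldots,u_{m}-1)$. Give each rooted planar $(m+1)$-constellation with $n$ polygons the weight $u_{1}^{v_{1}}\cdots u_{m}^{v_{m}}$, where $v_{c}$ is its number of vertices of color $c$. Then the total weight of the intervals, over all $\nu_{1},\ldots,\nu_{n}\geq 0$, equals the total weight of the constellations. This remains true if the ascents of the upper path and the white faces are prescribed as in Theorem~\ref{thm:bijection}.
\end{theorem}

\medskip

Section~\ref{sec:basics} sets up greedy posets and constellations. The code is introduced in Section~\ref{sec:codes}, where Theorem~\ref{thm:codes} is proved. In Section~\ref{sec:decomposition} we use it to decompose greedy intervals. Section~\ref{sec:bijection} contains the matching decomposition of constellations and the proof of Theorem~\ref{thm:bijection}. In Section~\ref{sec:all_nu} we prove Theorem~\ref{thm:all_nu} and compute the generating function of all greedy intervals.

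\section{Greedy Tamari posets and constellations}
\label{sec:basics}

\subsection{$\nu$-paths and their levels}

We identify the northeast path
\[
 \nu=E^{\nu_{0}}NE^{\nu_{1}}\cdots NE^{\nu_{n}}
\]
with the tuple $(\nu_{0},\nu_{1},\ldots,\nu_{n})$ of nonnegative integers. A \defn{$\nu$-path} is a northeast path with the same endpoints as $\nu$ that stays weakly above $\nu$. The \defn{level} of one of its lattice points is the number of east steps that can be taken from that point without crossing $\nu$. The level starts at $\nu_{0}$, drops by $1$ at each east step, and grows by $\nu_{i}$ at the $i$-th north step.

Let $a_{i}$ be the level at which the $i$-th north step starts, and set $a_{0}\defs 0$. This identifies $\nu$-paths with the integer tuples $a=(a_{0},a_{1},\ldots,a_{n})$ such that
\begin{equation}\label{eq:path}
 a_{0}=0\qquad\text{and}\qquad 0\leq a_{i+1}\leq a_{i}+\nu_{i}\quad\text{for }0\leq i<n.
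\end{equation}
The $(i+1)$-st north step is directly preceded by $a_{i}+\nu_{i}-a_{i+1}$ east steps. Throughout, we use the convention
\[
 a_{n+1}\defs -1.
\]

An \defn{ascent} is a maximal run of north steps, and its \defn{length} is its number of steps. An ascent is \defn{later} if an east step precedes it. The number of north steps before the first east step is
\[
 \ini(a)\defs\min\{i\geq 0\mid a_{i+1}<a_{i}+\nu_{i}\}.
\]
If $\nu_{0}=0$ and $n\geq 1$, then $\ini(a)$ is the length of the first ascent, and all other ascents are later.

\subsection{The greedy order}

Let $V$ be a point of a $\nu$-path that lies between an east step and a north step. Consider the longest portion of the path that starts at $V$, ends at the level of $V$, and never goes below this level. The \defn{greedy rotation} at $V$ exchanges this portion with the east step before $V$.

In terms of levels, a greedy rotation is available at $i\in\{1,\ldots,n\}$ when $a_{i}<a_{i-1}+\nu_{i-1}$. It adds $1$ to each of $a_{i},a_{i+1},\ldots,a_{e}$, where $e$ is the largest index such that all these entries are at least $a_{i}$.

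The \defn{greedy order} $\gorder$ on $\nu$-paths is the reflexive and transitive closure of greedy rotation. The greedy $m$-Tamari poset of size $n$ is the case $\nu=(0,m,\ldots,m)$. Drawing the level as a function of time gives the $m$-Dyck paths of~\cite{bmc}.

\subsection{Constellations}

Let $\sigma=(\sigma_{0},\ldots,\sigma_{m})$ be a tuple of permutations of a nonempty finite set $X$. We compose permutations from right to left, and put
\[
 \varphi\defs\sigma_{m}\cdots\sigma_{1}\sigma_{0},\qquad
 \chi(\sigma)\defs\cyc(\varphi)+\sum_{c=0}^{m}\cyc(\sigma_{c})-m\lvert X\rvert,
\]
where $\cyc$ counts cycles. The tuple $\sigma$ is an \defn{$(m+1)$-constellation} if it generates a transitive group.

A constellation describes a map on an oriented surface; see~\cite{bms,lz}. The elements of $X$ are its black \defn{polygons}, each with $m+1$ sides. The cycles of $\sigma_{c}$ are its \defn{vertices of color $c$}. A cycle of $\varphi$ of length $k$ is a \defn{white face} of degree $(m+1)k$, and we call $k$ the \defn{length} of this face. The number $\chi(\sigma)$ is the Euler characteristic of the surface, so $\chi(\sigma)\leq 2$. The constellation is \defn{planar} if $\chi(\sigma)=2$.

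A \defn{rooted} constellation has a distinguished polygon $r\in X$, and is considered up to relabelings that preserve the root. By transitivity it has no nontrivial automorphism. Its \defn{root face} is the cycle of $\varphi$ through $r$.

\begin{theorem}[{\cite{bms}}]\label{thm:bms}
Let $d_{1},d_{2},\ldots$ be nonnegative integers, with $n=\sum_{k}kd_{k}\geq 1$ and $f=\sum_{k}d_{k}$. The number of rooted planar $(m+1)$-constellations with $d_{k}$ white faces of length $k$ for each $k$ is
\begin{equation}\label{eq:bms}
 (m+1)\,m^{f-1}\,\frac{(mn)!}{(mn-f+2)!}\;\prod_{k\geq 1}\frac{1}{d_{k}!}\binom{(m+1)k-1}{k-1}^{d_{k}}.
\end{equation}
\end{theorem}

\section{A consecutive code for $\nu$-paths}
\label{sec:codes}

\subsection{Encoding $\nu$-paths}

\begin{definition}\label{def:code}
Let $a$ be a $\nu$-path. For $0\leq i\leq n$ and $0\leq h\leq\nu_{i}$, let
\[
 c_{i,h}(a)\defs\max\{k\geq 0\mid a_{i+1},a_{i+2},\ldots,a_{i+k}\text{ are all at least }a_{i}+h\}.
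\]
The tuple of all these numbers is the \defn{code} of $a$, written $\code_{\nu}(a)$.
\end{definition}

The entries with first index $i$ form a region of size $\nu_{i}+1$. As in~\cite{fmn}, they are monotone within the region, and each of them measures a run that starts right after it. Borrowing the terminology of that article, we put $\last(i)\defs i+c_{i,0}(a)$ and say that $i$ \defn{sees} $k$ in $a$ if $i<k\leq\last(i)$.

Seeing is transitive, and $0$ sees every index in $\{1,\ldots,n\}$. No index sees $n+1$, and $a_{\last(i)+1}<a_{i}$ for all $i$. The greedy rotation at $i$ raises $a_{i}$ and the entries that $i$ sees.

Table~\ref{tab:codes} lists the codes for $\nu=(0,1,1,1)$. The entries $c_{i,1}$ alone form the classical bracket vector~\cite{ht}, which has $13$ comparable pairs here. The entry $c_{2,0}$ destroys the comparison between the first and the third row, leaving the $12$ intervals predicted by \eqref{eq:total}.

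\begin{table}[ht]
\centering
\begin{tabular}{c||c|c}
$(a_{1},a_{2},a_{3})$ & $(c_{1,0},c_{1,1})$ & $(c_{2,0},c_{2,1})$\\
\hline\hline
$(0,0,0)$ & $(2,0)$ & $(1,0)$\\
$(0,0,1)$ & $(2,0)$ & $(1,1)$\\
$(0,1,0)$ & $(2,1)$ & $(0,0)$\\
$(0,1,1)$ & $(2,2)$ & $(1,0)$\\
$(0,1,2)$ & $(2,2)$ & $(1,1)$
\end{tabular}
\medskip
\caption{The codes for $\nu=(0,1,1,1)$. Regions $0$ and $3$ are the same for all paths and are omitted.}
\label{tab:codes}
\end{table}

\subsection{Comparing codes}

For two $\nu$-paths $a$ and $b$ we write $\delta_{i}\defs b_{i}-a_{i}$, so that $\delta_{0}=\delta_{n+1}=0$. We will use the condition
\begin{equation}\label{eq:M}\tag{M}
 \delta_{i}\leq\delta_{k}\quad\text{whenever $i$ sees $k$ in $a$.}
\end{equation}
Taking $i=0$ shows that \eqref{eq:M} forces all $\delta_{k}$ to be nonnegative.

\begin{lemma}\label{lem:necessary}
If $a\gorder b$, then $\code_{\nu}(a)\comporder\code_{\nu}(b)$.
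\end{lemma}

\begin{proof}
It is enough to treat one greedy rotation, which raises $a_{i},\ldots,a_{e}$ with $e=\last(i)$. If $p\notin[i,e]$, then $a_{p}$ is unchanged and no entry decreases, so $c_{p,h}$ does not decrease. If $p\in[i,e]$, then the run counted by $c_{p,h}(a)$ lies in $[i,e]$, because $a_{e+1}<a_{i}\leq a_{p}$. This run is raised together with $a_{p}$, so again $c_{p,h}$ does not decrease.
\end{proof}

\begin{lemma}\label{lem:code_to_M}
If $\code_{\nu}(a)\comporder\code_{\nu}(b)$, then \eqref{eq:M} holds.
\end{lemma}

\begin{proof}
Let $i$ see $k$ in $a$. We use induction on $k-i$. Let $p<k$ be the largest index with $a_{p}\leq a_{k}$, so that $p\geq i$, and put $h=a_{k}-a_{p}$. The entries $a_{p+1},\ldots,a_{k}$ are all at least $a_{p}+h$. In particular $h\leq\nu_{p}$ by \eqref{eq:path}, and $c_{p,h}(b)\geq c_{p,h}(a)\geq k-p$. Hence $b_{k}\geq b_{p}+h$, which says that $\delta_{p}\leq\delta_{k}$. Finally, either $p=i$, or $i$ sees $p$ and $\delta_{i}\leq\delta_{p}$ by induction.
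\end{proof}

\begin{lemma}\label{lem:sufficient}
If \eqref{eq:M} holds, then $a\gorder b$.
\end{lemma}

\begin{proof}
We use induction on $\sum_{k}\delta_{k}$. Suppose that $a\neq b$, and let $i\geq 1$ be the smallest index with $\delta_{i}>0$. Then
\[
 a_{i}<b_{i}\leq b_{i-1}+\nu_{i-1}=a_{i-1}+\nu_{i-1},
\]
so the greedy rotation at $i$ is available. Let $a'$ be its result, let $e=\last(i)$, and let $\delta'=b-a'$. By \eqref{eq:M} we have $\delta_{k}\geq 1$ on $[i,e]$, so all $\delta'_{k}$ are nonnegative.

We check \eqref{eq:M} for $a'$ and $b$. Let $p$ see $k$ in $a'$. If $p<i$, then $\delta'_{p}=0\leq\delta'_{k}$. Otherwise $p$ and $k$ are either both in $[i,e]$ or both larger than $e$. In both cases $p$ sees $k$ in $a$, and $\delta'_{k}-\delta'_{p}=\delta_{k}-\delta_{p}\geq 0$. By induction, $a'\gorder b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Lemmas~\ref{lem:necessary}, \ref{lem:code_to_M} and~\ref{lem:sufficient} show that $a\gorder b$, the comparison of the codes, and \eqref{eq:M} are all equivalent.
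\end{proof}

\section{Decomposing greedy intervals}
\label{sec:decomposition}

\subsection{Intervals and their weights}

From now on, an \defn{interval} is a triple $I=(\nu,a,b)$, where $a$ and $b$ are $\nu$-paths satisfying \eqref{eq:M}. Its \defn{size} is the number $n\geq 0$ of north steps. Seeing always refers to the lower path $a$, while ascents and $\ini(I)\defs\ini(b)$ refer to the upper path. The \defn{weight} of $I$ is
\[
 \wt(I)\defs y^{\ini(I)}\prod_{k\geq 1}p_{k}^{\,n_{k}}\prod_{i=1}^{n}q_{\nu_{i}},
\]
where $n_{k}$ is the number of later ascents of length $k$.

Let $\Int_{j}$ be the set of all intervals with $\nu_{0}=j$, and let $\Int_{0}^{+}$ consist of the elements of $\Int_{0}$ of positive size. Our plan is to remove the first north step of an interval in $\Int_{0}^{+}$, and then to lower $\nu_{0}$ one unit at a time.

The first operation is immediate. If $I\in\Int_{0}^{+}$, then $a_{1}=b_{1}=0$. Deleting the entry of index $0$ from $\nu$, $a$ and $b$ gives an interval $I^{-}\in\Int_{\nu_{1}}$. The map $I\mapsto I^{-}$ is a bijection from $\Int_{0}^{+}$ to $\bigsqcup_{j\geq 0}\Int_{j}$, and
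\begin{equation}\label{eq:first_step}
 \wt(I)=y\,q_{\nu_{1}}\wt(I^{-}).
\end{equation}

\begin{lemma}\label{lem:first_ascent}
Let $(\nu,a,b)$ be an interval, and let $\ell=\ini(b)$. Then
\begin{enumerate}[\rm (i)]
\item $\delta_{0}\leq\delta_{1}\leq\cdots\leq\delta_{\ell}$;
\item $a_{\ell+1}<a_{\ell}+\nu_{\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<\ell$ we have $b_{i+1}=b_{i}+\nu_{i}$ and $a_{i+1}\leq a_{i}+\nu_{i}$, which gives (i). If (ii) fails, then $\ell<n$ and $a_{\ell+1}=a_{\ell}+\nu_{\ell}$, so $\ell$ sees $\ell+1$. But $b_{\ell+1}<b_{\ell}+\nu_{\ell}$ gives $\delta_{\ell+1}<\delta_{\ell}$, contradicting \eqref{eq:M}.
\end{proof}

\subsection{Cutting and grafting}

There are two ways to pass from $\Int_{j}$ to $\Int_{j+1}$. In both, $J=(\nu,a,b)\in\Int_{j}$ has size $n$, and $\ell=\ini(J)$.

\begin{construction}\label{constr:cut}
For $0\leq h\leq\ell$, the triple $\cut(J,h)$ is obtained from $J$ by adding $1$ to $\nu_{0}$, to $a_{1},\ldots,a_{h}$, and to $b_{1},\ldots,b_{h}$.
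\end{construction}

This inserts one east step into each of the two paths, after the $h$-th north step.

\begin{construction}\label{constr:graft}
Let $I=(\nu',a',b')\in\Int_{0}^{+}$ have size $n'$, and put
\[
 A\defs a_{\ell+1}+1,\qquad B\defs b_{\ell}+\nu_{\ell}+1.
\]
The triple $\graft(J,I)$ is obtained from $\cut(J,\ell)$ by inserting, right after the index $\ell$ of its three tuples, the respective sequences
\[
 (\nu'_{1},\ldots,\nu'_{n'}),\qquad(A+a'_{1},\ldots,A+a'_{n'}),\qquad(B+b'_{1},\ldots,B+b'_{n'}).
\]
We call the $n'$ new indices the \defn{block}.
\end{construction}

The two paths of $I$ are thus placed differently. The upper one is put on top of the first $\ell$ north steps. The lower one is put just one level above the entry that follows it.

\begin{lemma}\label{lem:constructions}
Both $\cut(J,h)$ and $\graft(J,I)$ belong to $\Int_{j+1}$. With $p_{0}\defs 1$, their weights are
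\[
 \wt\bigl(\cut(J,h)\bigr)=p_{\ell-h}\,y^{h-\ell}\,\wt(J),\qquad
 \wt\bigl(\graft(J,I)\bigr)=\wt(J)\,\wt(I).
\]
\end{lemma}

\begin{proof}
Cutting preserves \eqref{eq:path} and does not change $\delta$. If $i$ sees $k$ after the cut, then $i$ sees $k$ in $J$, because only an initial segment of $a_{1},\ldots,a_{n}$ was raised. So \eqref{eq:M} is preserved. The upper path now starts with exactly $h$ north steps, and if $h<\ell$ the next $\ell-h$ north steps form a new later ascent.

For the graft, recall that $a'_{1}=b'_{1}=0$. We have
\[
 0\leq A\leq a_{\ell}+\nu_{\ell}+1,\qquad a_{\ell+1}<A,\qquad b_{\ell+1}<B.
\]
Hence \eqref{eq:path} holds at both ends of the block. In the upper path, the block starts at the highest possible level, and it is followed by an east step unless it contains the last north step. So the initial runs of north steps of $J$ and $I$ are concatenated, and the later ascents are those of $J$ and $I$. This gives the weight.

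It remains to check \eqref{eq:M}. On the block, the differences between the two paths are those of $I$, increased by
\begin{equation}\label{eq:shift}
 B-A=b_{\ell}+\nu_{\ell}-a_{\ell+1}\geq\delta_{\ell}.
\end{equation}
An index of the block sees only indices of the block, and for these pairs \eqref{eq:M} is inherited from $I$. For a pair consisting of an index $i\leq\ell$ and an index of the block, it follows from \eqref{eq:shift} and Lemma~\ref{lem:first_ascent}(i). If two indices outside the block form a seeing pair, then they do so in $J$.
\end{proof}

\subsection{Critical indices}

To undo a cut, we have to lower the first entries of both paths. An index may then see further than before, and \eqref{eq:M} may break. The next definition locates this obstruction.

\begin{definition}\label{def:critical}
Let $K=(\nu,a,b)$ be an interval with $\nu_{0}\geq 1$, and let $L=\ini(K)$. An index $i\in\{1,\ldots,L\}$ is \defn{critical} if $e=\last(i)$ satisfies
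\[
 e\geq L,\qquad a_{e+1}=a_{i}-1,\qquad\delta_{e+1}<\delta_{i}.
\]
\end{definition}

\begin{lemma}\label{lem:noncritical}
With the notation of Definition~\ref{def:critical}, let $p\in\{1,\ldots,L\}$ be an index that is not critical.
\begin{enumerate}[\rm (i)]
\item We have $a_{p}\geq 1$ and $b_{p}\geq 1$.
\item Let $L<k\leq n$. If $a_{x}\geq a_{p}$ for $p<x\leq L$, and $a_{x}\geq a_{p}-1$ for $L<x\leq k$, then $\delta_{p}\leq\delta_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_{p}=\nu_{0}+\cdots+\nu_{p-1}\geq 1$. If $a_{p}=0$, then $\last(p)=n$, $a_{n+1}=a_{p}-1$ and $\delta_{n+1}=0<\delta_{p}$, so $p$ would be critical. This proves (i).

For (ii), we may assume by \eqref{eq:M} that $p$ does not see $k$. Then $e=\last(p)$ satisfies $L\leq e<k$ and $a_{e+1}=a_{p}-1$. Since $p$ is not critical, $\delta_{p}\leq\delta_{e+1}$. Moreover $e+1$ equals $k$ or sees $k$, so $\delta_{e+1}\leq\delta_{k}$.
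\end{proof}

\begin{lemma}\label{lem:recognition}
The interval $\cut(J,h)$ has no critical index. The interval $\graft(J,I)$ has critical indices. The smallest one is $\ini(J)+1$, and it sees exactly the other indices of the block.
\end{lemma}

\begin{proof}
Write $J=(\nu,a,b)$ and $\ell=\ini(J)$. Let $K$ be either of the two intervals, with $h=\ell$ in the case of the graft.

Suppose that some $p$ with $1\leq p\leq h$ is critical in $K$, and consider the index of $K$ that follows the last one seen by $p$ (or follows $p$, if $p$ sees nothing). It is larger than $\ini(K)\geq h$. It is not in the block: in a graft $\ini(K)\geq\ell+1$, so $p$ sees the first index of the block, and hence all of it. It therefore comes from an index $k$ of $J$ whose level was not raised. The level of $p$ in $K$ is $a_{p}+1$, so $a_{k}=a_{p}$. In particular $k\leq n$. The indices of $J$ between $p$ and $k$ have level at least $a_{p}+1$ in $K$, hence at least $a_{p}$ in $J$. So $p$ sees $k$ in $J$, and $\delta_{p}\leq\delta_{k}$. This contradicts the criticality of $p$.

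Since $\ini\bigl(\cut(J,h)\bigr)=h$, the first claim follows. In the graft, the index $\ell+1$ has level $A$, so it sees the rest of the block and nothing else. The block contains the index $\ini(K)=\ell+\ini(I)$, and it is followed by the level $a_{\ell+1}=A-1$. Finally,
\[
 B-A=b_{\ell}+\nu_{\ell}-a_{\ell+1}>b_{\ell+1}-a_{\ell+1}.
\]
Thus $\ell+1$ is critical.
\end{proof}

\begin{proposition}\label{prop:decomposition}
Let $j\geq 0$. Every $K\in\Int_{j+1}$ can be written in exactly one way either as $\cut(J,h)$ with $J\in\Int_{j}$ and $0\leq h\leq\ini(J)$, or as $\graft(J,I)$ with $J\in\Int_{j}$ and $I\in\Int_{0}^{+}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:recognition}, no interval is both a cut and a graft. A cut determines $h=\ini(K)$, and hence $J$. A graft determines its block, and hence $J$ and $I$. It remains to prove existence. Write $K=(\nu,a,b)$ and $L=\ini(K)$.

\smallskip
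\emph{Case 1: $K$ has no critical index.} Let $J$ be obtained by subtracting $1$ from $\nu_{0}$, from $a_{1},\ldots,a_{L}$, and from $b_{1},\ldots,b_{L}$. The levels remain nonnegative by Lemma~\ref{lem:noncritical}(i). The upper bounds in \eqref{eq:path} could fail only between $L$ and $L+1$. There they hold for $b$ by the definition of $L$, and for $a$ by Lemma~\ref{lem:first_ascent}(ii).

If $p$ sees $k$ in $J$ but not in $K$, then $1\leq p\leq L<k$, and Lemma~\ref{lem:noncritical}(ii) gives $\delta_{p}\leq\delta_{k}$. So $J\in\Int_{j}$. We have $\ini(J)\geq L$ and $K=\cut(J,L)$.

\smallskip
\emph{Case 2: $K$ has a critical index.} Let $i$ be the smallest one, and let $e=\last(i)$. Define $I$ by the tuples
\[
 (0,\nu_{i},\ldots,\nu_{e}),\qquad(0,a_{i}-a_{i},\ldots,a_{e}-a_{i}),\qquad(0,b_{i}-b_{i},\ldots,b_{e}-b_{i}).
\]
For $i\leq x\leq e$, condition \eqref{eq:M} gives $b_{x}-b_{i}\geq a_{x}-a_{i}\geq 0$. So $I$ inherits \eqref{eq:path} and \eqref{eq:M} from $K$, and $I\in\Int_{0}^{+}$.

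Let $J$ be obtained from $K$ by deleting the indices $i,\ldots,e$, and subtracting $1$ from $\nu_{0}$, from $a_{1},\ldots,a_{i-1}$, and from $b_{1},\ldots,b_{i-1}$. The levels remain nonnegative by Lemma~\ref{lem:noncritical}(i). Since $i$ is critical and $i\leq L$, we have
\begin{align*}
 a_{e+1}&=a_{i}-1\leq a_{i-1}+\nu_{i-1}-1,\\
 b_{e+1}&=a_{e+1}+\delta_{e+1}\leq b_{i}-2<b_{i-1}+\nu_{i-1}-1.
\end{align*}
Hence both paths of $J$ satisfy \eqref{eq:path}, and $\ini(J)=i-1$.

To check \eqref{eq:M} for $J$, we keep the numbering of $K$. Suppose that $p$ sees $k$ in $J$ but not in $K$. Then $1\leq p<i$ and $k>e\geq L$. Moreover $a_{x}\geq a_{p}$ for $p<x<i$, and $a_{x}\geq a_{p}-1$ for $e<x\leq k$. In particular $a_{i}=a_{e+1}+1\geq a_{p}$, so $a_{x}\geq a_{p}$ also holds for $i\leq x\leq e$. As $p$ is not critical, Lemma~\ref{lem:noncritical}(ii) gives $\delta_{p}\leq\delta_{k}$. Thus $J\in\Int_{j}$.

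When we graft $I$ onto $J$, the two shifts are $A=a_{e+1}+1=a_{i}$ and $B=b_{i-1}+\nu_{i-1}=b_{i}$. Therefore $K=\graft(J,I)$.
\end{proof}

Let $G_{j}\defs\sum_{I\in\Int_{j}}\wt(I)$. This is a formal power series in $q_{0},q_{1},\ldots$ whose coefficients are polynomials in $y,p_{1},p_{2},\ldots$. Let $\Gamma$ be the operator, linear over all variables other than $y$, given by
\[
 \Gamma(y^{\ell})\defs\sum_{k=1}^{\ell}p_{k}\,y^{\ell-k}.
\]
We identify a series with the operator of multiplication by it.

\begin{corollary}\label{cor:equation}
We have $G_{j+1}=(G_{0}+\Gamma)(G_{j})$ for all $j\geq 0$, and
\[
 G_{0}=1+y\sum_{j\geq 0}q_{j}G_{j}=1+y\sum_{j\geq 0}q_{j}\,(G_{0}+\Gamma)^{j}(G_{0}).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:constructions} and Proposition~\ref{prop:decomposition}, cuts contribute $G_{j}+\Gamma(G_{j})$ to $G_{j+1}$, and grafts contribute $(G_{0}-1)G_{j}$. The second statement follows from \eqref{eq:first_step}.
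\end{proof}

\section{From greedy intervals to constellations}
\label{sec:bijection}

\subsection{Detaching the root polygon}

Fix $m\geq 1$. A constellation can be decomposed by detaching its root polygon one vertex at a time. This decomposition in the style of Tutte is known; see for instance~\cite{fang}. We include a proof, because the bijection needs its exact form.

For $-1\leq j\leq m$, let $\Con_{j}$ be the set of rooted planar $(m+1)$-constellations whose root $r$ is fixed by $\sigma_{c}$ for all $c>j$. Then $\Con_{m}$ contains all rooted planar constellations, and $\Con_{-1}$ contains only the single polygon.

\begin{construction}\label{constr:glue}
Let $0\leq j\leq m$, and let $\sigma'$ be a tuple of $m+1$ permutations, not necessarily transitive, such that $\sigma'_{j},\ldots,\sigma'_{m}$ fix $r$. For $z\neq r$, put $x=(\sigma'_{m}\cdots\sigma'_{j+1})^{-1}(z)$. The tuple $\glue_{j}(\sigma',z)$, rooted at $r$, is obtained by replacing $\sigma'_{j}$ with $(r\;x)\,\sigma'_{j}$.
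\end{construction}

This inserts $r$ into the cycle of $\sigma'_{j}$ through $x$, so there is one vertex of color $j$ fewer. Since $\sigma'_{m}\cdots\sigma'_{j+1}$ fixes $r$, the product $\varphi'$ of $\sigma'$ is replaced with
\begin{equation}\label{eq:faces}
 \varphi=(r\;z)\,\varphi'.
\end{equation}

\begin{proposition}\label{prop:constellations}
Let $0\leq j\leq m$. The following list contains every element of $\Con_{j}$ exactly once, and nothing else. In it, $\tau$ runs over $\Con_{j-1}$, its product is $\varphi'$, and its root face has length $\ell+1$.
\begin{enumerate}[\rm (i)]
\item The constellation $\tau$ itself.
\item For $0\leq h<\ell$, the constellation $\glue_{j}\bigl(\tau,(\varphi')^{h+1}(r)\bigr)$. Here the root face of $\tau$ is split into a root face of length $h+1$ and a face of length $\ell-h$.
\item For $\rho\in\Con_{m}$ with root $z$, the constellation $\glue_{j}(\tau\sqcup\rho,z)$. Here the root faces of $\tau$ and $\rho$ are merged into the new root face.
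\end{enumerate}
In each case the remaining white faces are unchanged.
\end{proposition}

\begin{proof}
Case (i) lists the elements of $\Con_{j}$ with $\sigma_{j}(r)=r$. Now let $\sigma$ be any tuple such that $\sigma_{j+1},\ldots,\sigma_{m}$ fix $r$ and $\sigma_{j}$ does not. Then $\sigma=\glue_{j}(\sigma',z)$ for a unique pair $(\sigma',z)$, because $x=\sigma_{j}(r)$ and $\sigma'_{j}=(r\;x)\,\sigma_{j}$ are forced. We determine when $\sigma$ is transitive and planar.

The orbits of $\sigma$ arise from those of $\sigma'$ by merging the orbit of $r$ with that of $x$, which is also the orbit of $z$. So $\sigma$ is transitive if and only if $\sigma'$ is transitive, or $\sigma'$ has exactly two orbits, one containing $r$ and the other containing $z$. By \eqref{eq:faces}, we have $\chi(\sigma)=\chi(\sigma')$ if $z$ lies in the cycle of $\varphi'$ through $r$, and $\chi(\sigma)=\chi(\sigma')-2$ otherwise.

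If $\sigma'$ is transitive, then $\chi(\sigma')\leq 2$. So $\sigma$ is planar if and only if $\sigma'$ is planar and $z$ lies in its root face. This is case (ii). If $\sigma'=\tau\sqcup\rho$ has two orbits, then $\chi(\sigma)=\chi(\tau)+\chi(\rho)-2$. So $\sigma$ is planar if and only if both parts are. This is case (iii). The effect on the faces is read off from \eqref{eq:faces}.
\end{proof}

\subsection{The bijection}

Let $\Dyck_{j}$ be the set of intervals in $\Int_{j}$ with $\nu_{1}=\cdots=\nu_{n}=m$. The elements of $\Dyck_{0}$ of positive size are the greedy $m$-Tamari intervals. Cutting and grafting preserve the values $\nu_{1},\ldots,\nu_{n}$, so Proposition~\ref{prop:decomposition} remains true with $\Dyck$ in place of $\Int$.

\begin{construction}\label{constr:phi}
We define maps $\Phi_{j}\colon\Dyck_{j}\to\Con_{j}$ for $0\leq j\leq m$, by induction on the size and then on $j$. For a greedy $m$-Tamari interval $I$ we write
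\[
 \Phi(I)\defs\Phi_{m}(I^{-}).
\]
Let $\tau_{\circ}$ be the single polygon. The map $\Phi_{0}$ sends the interval of size $0$ to $\tau_{\circ}$. It sends any other $I\in\Dyck_{0}$ to $\glue_{0}(\tau_{\circ}\sqcup\Phi(I),z)$, where $z$ is the root of $\Phi(I)$.

For $j\geq 1$ and $J\in\Dyck_{j-1}$, let $\ell=\ini(J)$, and let $\tau=\Phi_{j-1}(J)$ have root $r$ and product $\varphi'$. We set
\begin{align*}
 \Phi_{j}\bigl(\cut(J,\ell)\bigr)&\defs\tau,\\
 \Phi_{j}\bigl(\cut(J,h)\bigr)&\defs\glue_{j}\bigl(\tau,(\varphi')^{h+1}(r)\bigr)&&\text{for }0\leq h<\ell,\\
 \Phi_{j}\bigl(\graft(J,I)\bigr)&\defs\glue_{j}\bigl(\tau\sqcup\Phi(I),z\bigr)&&\text{with $z$ the root of }\Phi(I).
\end{align*}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
We prove the following claim by induction on $n$ and then on $j$. The map $\Phi_{j}$ is a bijection from the elements $K\in\Dyck_{j}$ of size $n$ to the elements of $\Con_{j}$ with $n+1$ polygons. The root face of $\Phi_{j}(K)$ has length $\ini(K)+1$, and the other white faces have the same multiset of lengths as the later ascents of $K$.

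By \eqref{eq:first_step}, the claim for size $n'-1$ and $j=m$ is the statement of the theorem for size $n'$. So when we treat size $n$, we may use the theorem for all sizes $n'\leq n$.

Let $j=0$. The root face of $\tau_{\circ}$ has length $1$, so case (ii) of Proposition~\ref{prop:constellations} does not occur. Case (i) corresponds to the interval of size $0$. Case (iii) corresponds to the greedy $m$-Tamari intervals of size $n\geq 1$, and it lengthens the root face by $1$. The claim follows.

Let $j\geq 1$. By Proposition~\ref{prop:decomposition}, the three lines defining $\Phi_{j}$ cover each element of $\Dyck_{j}$ once. By induction, their right-hand sides run once through the cases (i), (ii) and (iii) of Proposition~\ref{prop:constellations}. So $\Phi_{j}$ is a bijection, and the number of polygons exceeds the size by one.

It remains to compare the statistics, using Lemma~\ref{lem:constructions}. In the first line nothing changes on either side. In the second line, $\ini$ becomes $h$ and the root face gets length $h+1$, while a later ascent and a face of length $\ell-h$ appear. In the third line, $\ini$ and the length of the root face both grow by $\ini(I)$. The later ascents of $I$ are added on one side, and the non-root faces of $\Phi(I)$ on the other. This proves the claim, and with it the theorem.
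\end{proof}

For example, take $m=2$ and the interval $I$ with $a=(0,0,1,1,0)$ and $b=(0,0,2,4,1)$. Its ascents have lengths $3$ and $1$. In $I^{-}$ the smallest critical index is $2$, and $I^{-}$ is the graft of the interval of size $1$ onto
\[
 J=\bigl((1,2,2),(0,0,0),(0,1,1)\bigr).
\]
In turn, $J$ is the graft of $\bigl((0,2,2),(0,0,0),(0,0,0)\bigr)$ onto the interval of size $0$. Completing the recursion gives, with root $1$,
\[
 \Phi(I)=\bigl((2\;3),\,(1\;2\;3),\,(1\;4)\bigr),\qquad\varphi=(1\;2\;4)(3).
\]

\begin{corollary}\label{cor:formula}
The number of greedy $m$-Tamari intervals whose upper path has $d_{k}$ ascents of length $k$ for each $k$ is given by \eqref{eq:bms}. Among them, the proportion whose first ascent has length $\ell$ is $\ell d_{\ell}/n$.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{thm:bijection} and~\ref{thm:bms}. For the second, note that each rooted constellation corresponds to $(n-1)!$ constellations on $\{1,\ldots,n\}$ with root $1$. The set of planar constellations on $\{1,\ldots,n\}$ with the given face lengths is stable under relabeling, and in each of them $\ell d_{\ell}$ of the $n$ polygons lie in a face of length $\ell$.
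\end{proof}

\section{Summing over all $\nu$}
\label{sec:all_nu}

\subsection{Vertices of constellations}

Consider a rooted planar constellation with $n$ polygons, with $v_{c}$ vertices of color $c$, with a root face of length $\ell$, and with $n_{k}$ other white faces of length $k$. We give it the weight $t^{n}y^{\ell}\prod_{k}p_{k}^{\,n_{k}}\prod_{c=0}^{m}u_{c}^{v_{c}}$. Let $C$ be $1$ plus the total weight of $\Con_{m}$.

\begin{proof}[Proof of Theorem~\ref{thm:all_nu}]
Let $H_{j}$ be the total weight of $\Con_{j}$, divided by $t\,y\,u_{j+1}\cdots u_{m}$. Then $H_{-1}=1$ and $C=1+tyH_{m}$. Gluing removes one vertex of color $j$. So the three cases of Proposition~\ref{prop:constellations} contribute $u_{j}H_{j-1}$, $\Gamma(H_{j-1})$ and $(C-1)H_{j-1}$ to $H_{j}$. In other words,
\[
 H_{j}=(u_{j}-1+C+\Gamma)(H_{j-1}).
\]
Now set $u_{0}=1$, so that $H_{0}=C$. The operators above are polynomials in the single operator $C+\Gamma$, and expanding their product gives
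\[
 C=1+y\sum_{j=0}^{m}t\,e_{m-j}(u_{1}-1,\ldots,u_{m}-1)\,(C+\Gamma)^{j}(C).
\]
This equation determines $C$ order by order in $t$. By Corollary~\ref{cor:equation}, it is also satisfied by $G_{0}$ after the substitution $q_{j}=t\,e_{m-j}(u_{1}-1,\ldots,u_{m}-1)$. Hence the two series are equal, and the theorem follows by comparing coefficients.
\end{proof}

\begin{remark}
The polynomials $e_{1},\ldots,e_{m}$ are algebraically independent. So Theorem~\ref{thm:all_nu} determines, for each tuple $(\nu_{1},\ldots,\nu_{n})$ with entries at most $m$, the number of greedy intervals summed over its distinct rearrangements. It is the coefficient of $\prod_{i}e_{m-\nu_{i}}(u_{1}-1,\ldots,u_{m}-1)$ in the total weight of the constellations.
\end{remark}

\subsection{The generating function of all greedy intervals}

Fang and Pr\'eville-Ratelle counted the intervals of all $\nu$-Tamari lattices with $\nu$ of a given length~\cite{fp}. We end with the greedy counterpart of this enumeration. The proof is an instance of the method of~\cite{bmj}.

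\begin{corollary}\label{cor:all}
Let $T(s,t)$ count the intervals of all greedy $\nu$-Tamari posets, where $s$ and $t$ mark the east and north steps of $\nu$. Then
\[
 T(s,t)=\kappa\,\bigl(1-st\kappa^{2}(1+s\kappa)\bigr),
\]
where $\kappa$ is the unique power series with $\kappa=(1+s\kappa)(1+t\kappa+2st\kappa^{2})$. In particular, $T(t,t)=1+2t+6t^{2}+21t^{3}+81t^{4}+\cdots$.
\end{corollary}

\begin{proof}
Put $p_{k}=1$ and $q_{j}=ts^{j}$, and let $F(y)=\sum_{j}s^{j}G_{j}$, so that $T=F(1)$. Corollary~\ref{cor:equation} gives $G_{0}=1+tyF$ and $F=G_{0}+s(G_{0}+\Gamma)(F)$, that is,
\begin{equation}\label{eq:catalytic}
 F=(1+tyF)(1+sF)+s\,\frac{F-T}{y-1}.
\end{equation}
Let $D(y)=1-ty(1+sF)-s(1+tyF)$. Differentiating \eqref{eq:catalytic} with respect to $y$ yields
\[
 \Bigl(D-\frac{s}{y-1}\Bigr)\frac{\partial F}{\partial y}=tF(1+sF)-s\,\frac{F-T}{(y-1)^{2}}.
\]
Since $D=1$ at $s=t=0$, there is a unique power series $Y$ in $s$ and $t$ with $Y\,D(1+Y)=s$, and $Y\neq 0$. Put $\kappa=F(1+Y)$, $\alpha=s\kappa$ and $\beta=t\kappa$. At $y=1+Y$ the left-hand side above vanishes, so
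\begin{equation}\label{eq:kernel}
 s(\kappa-T)=Y^{2}\beta(1+\alpha).
\end{equation}
Inserting this into \eqref{eq:catalytic} gives $\kappa=(1+\alpha)(1+\beta+2\beta Y)$, and therefore $\kappa\,D(1+Y)=1+\beta Y-\alpha\beta$. The equation defining $Y$, multiplied by $\kappa$, now reads $(Y-\alpha)(1+\beta Y)=0$. Hence $Y=\alpha$. This gives the equation for $\kappa$, and \eqref{eq:kernel} gives the expression for $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} O.~Bernardi and N.~Bonichon, \emph{Intervals in Catalan lattices and realizers of triangulations}, J. Combin. Theory Ser. A \textbf{116} (2009), 55--75.

\bibitem{bf} P.~Biane and W.~Fang, \emph{Decomposition of greedy Tamari intervals and bipartite planar maps} (2026), arXiv:2607.01206.

\bibitem{bw} A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable nonpure complexes and posets II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

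\bibitem{bmc} M.~Bousquet-M\'elou and F.~Chapoton, \emph{Intervals in the greedy Tamari posets}, Comb. Theory \textbf{4} (2024).

\bibitem{bfp} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. \textbf{18}(2) (2011), Paper 31.

\bibitem{bmj} M.~Bousquet-M\'elou and A.~Jehanne, \emph{Polynomial equations with one catalytic variable, algebraic series and map enumeration}, J. Combin. Theory Ser. B \textbf{96} (2006), 623--672.

\bibitem{bms} M.~Bousquet-M\'elou and G.~Schaeffer, \emph{Enumeration of planar constellations}, Adv. in Appl. Math. \textbf{24} (2000), 337--368.

\bibitem{blm} A.~Burcroff, K.~Lee and L.~Mou, \emph{Bijecting $m$-Tamari intervals, trees, and tight gradings} (2026), arXiv:2611.10154.

\bibitem{chapoton} F.~Chapoton, \emph{Sur le nombre d'intervalles dans les treillis de Tamari}, S\'em. Lothar. Combin. \textbf{55} (2006), Article B55f.

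\bibitem{dermenjian} A.~Dermenjian, \emph{Maximal degree subposets of $\nu$-Tamari lattices}, Electron. J. Combin. \textbf{30} (2023).

\bibitem{fang} W.~Fang, \emph{Enumerative and bijective aspects of combinatorial maps: generalization, unification and application}, Ph.D. thesis, Universit\'e Paris Diderot, 2016.

\bibitem{fmn} W.~Fang, H.~M\"uhle and J.-C.~Novelli, \emph{A consecutive Lehmer code for parabolic quotients of the symmetric group}, Electron. J. Combin. \textbf{28} (2021), arXiv:2009.05342.

\bibitem{fp} W.~Fang and L.-F.~Pr\'eville-Ratelle, \emph{The enumeration of generalized Tamari intervals}, European J. Combin. \textbf{61} (2017), 69--84.

\bibitem{ht} S.~Huang and D.~Tamari, \emph{Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law}, J. Combin. Theory Ser. A \textbf{13} (1972), 7--13.

\bibitem{lz} S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, Berlin, 2004.

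\bibitem{pv} L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{The enumeration of generalized Tamari intervals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5219--5239.

\end{thebibliography}

\end{document}
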